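\documentclass[a4paper,12pt]{article}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}

\title{A Converse to the Feigin--Odesskii Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

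\begin{document}
\maketitle

\begin{abstract}
We show that Feigin--Odesskii Poisson structures can be recognized among all Poisson structures on projective spaces from first order data. The main result classifies Poisson structures with a non-rational curve of non-unimodular Poisson projections whose centres sweep out a smooth spanning scroll of small dimension. The curve has to be elliptic, and the structure has to be the Feigin--Odesskii structure of a semisimple Lie algebra, which we recover from the bracket. In particular, the structures $q_{n,k}$ with $n>2k$ are characterized by conormal Lie algebras. We also prove a global splitting theorem: if an arbitrary Poisson structure has one zero with a non-unimodular conormal Lie algebra of rank two, then, up to explicit exceptions, $q_{d,1}$ splits off as a factor.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cV$ be a stable vector bundle of rank $k$ and degree $n>0$ on a complex elliptic curve $C$. The space $\PP\Ext^1(\cV,\cO_C)=\PP^{n-1}$ carries the Feigin--Odesskii Poisson structure $q_{n,k}$ \cite{FO,Pol98}. L.~Gorodetsky and N.~Markarian \cite{GM} showed that its conormal Lie algebra at the class of an extension $E$ is $\End(E)_0$. For $k=1$ this was found in \cite{MP}. The simplest non-abelian case is $E=\cO_C(s)\oplus\cV'$, where $s\in C$ and $\cV'$ is stable of slope greater than $1$. Then $\End(E)_0=\CC\ltimes\CC^m$ is the Lie algebra of homotheties and translations. It is natural to ask for a converse. Suppose that an arbitrary Poisson structure on a projective space has conormal Lie algebras of this kind. Does it come from a vector bundle on an elliptic curve?

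Poisson structures on $\PP^3$ are classified \cite{CLN,LPT}, and those vanishing on a smooth curve were studied by A.~Polishchuk in \cite{Pol97}. No classification is known in higher dimensions. R.~Lima and J.~V.~Pereira \cite{LP} characterized the toric log symplectic structures by their degeneracy divisors, and B.~Pym \cite{Pym} characterized $q_{5,1}$ among log symplectic structures on $\PP^4$. Pym and T.~Schedler \cite{PS} proved that for odd $n$ all small deformations of $q_{n,1}$ are of the same type. Our results do not require the structure to be generically symplectic or close to a known one.

We call a linear subspace a \emph{centre} if the projection from it is a Poisson map. The conormal Lie algebra above produces centres. Suppose that the rulings $\PP^{k-1}$ of a smooth non-rational scroll spanning $\PP^{n-1}$ are centres, not all of them unimodular, and that $n>3k$. Theorem \ref{thm_main} says that the Poisson structure is then a Feigin--Odesskii structure. Neither an elliptic curve nor a Lie algebra appears in the hypothesis, and the answer includes the symplectic and orthogonal versions of the construction of \cite{FO}. As a consequence we answer the question above for $q_{n,k}$ with $n>2k$ (Corollary \ref{cor_qnk}).

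For $k=1$ a single point is enough. Take a zero whose conormal Lie algebra is non-unimodular and has coadjoint orbits of dimension at most $2$. The modular vector field moves it along an analytic arc, and we assume that the span of the arc is $\PP^{d-1}$ with $d\ge5$. By Theorem \ref{thm_orbit}, either the structure vanishes on the span, or the arc lies on a linearly normal algebraic curve of arithmetic genus at most $1$. If this curve is elliptic, then by Theorem \ref{thm_split} the whole structure is a twisted product of $q_{d,1}$ and an arbitrary quadratic bracket. We do not classify the structures arising from rational scrolls or from unimodular centres.

Several ingredients are classical. Formulas for Feigin--Odesskii brackets as operators on functions of two variables can be found in \cite{Od,HP}. Our point is that such a formula is forced by the hypotheses. Taking the residue of the Yang--Baxter equation on a diagonal is an idea of A.~Belavin and V.~Drinfeld \cite{BD}. The passage from this residue to a Lie algebra is the Tits--Kantor--Koecher construction, applied to an invariant tensor as in \cite{Fau}.

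Section \ref{sec_prelim} contains the definitions. In Subsection \ref{sub_r} we attach an $r$-matrix to a scroll of centres, in Subsection \ref{sub_rFO} we compute it for Feigin--Odesskii structures, and in Subsection \ref{sub_class} we prove Theorem \ref{thm_main}. Theorems \ref{thm_orbit} and \ref{thm_split} are proved in Subsections \ref{sub_orbit} and \ref{sub_split}.

\section{Preliminaries}\label{sec_prelim}

We keep the following conventions.
\begin{itemize}
\item The ground field is $\CC$. We fix a vector space $V$ of dimension $n$ and write $\PP V$ for the space of lines in it.
\item For a subspace $\Lambda\subset V$ we denote by $\Lambda\wedge V$ the kernel of $\wedge^2V\to\wedge^2(V/\Lambda)$. Note that
\begin{equation}\label{intersect}
(\Lambda_1\wedge V)\cap(\Lambda_2\wedge V)=\Lambda_1\wedge\Lambda_2\simeq\Lambda_1\otimes\Lambda_2\qquad\text{if }\Lambda_1\cap\Lambda_2=0 .
\end{equation}
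\item For linear forms $a,b$ we put $a\wedge b=a\otimes b-b\otimes a$. The flip of two tensor factors is $P$, and $\tr_2$ is the trace over the second factor.
\end{itemize}

\subsection{Quadratic lifts}

A bivector field $\pi$ on $\PP V$ is induced by a unique quadratic bivector field $\Pi$ on $V$ with zero divergence. If $\pi$ is Poisson, then so is $\Pi$ (\cite{Bon}, \cite[\S12]{Pol97}). Write $\Pi(x)=B(x,x)$ with a symmetric bilinear map $B\colon V\times V\to\wedge^2V$. For dual bases $e_i$, $e^i$ we have
\begin{equation}\label{div}
\tfrac12\dv\Pi(x)=\sum_i\iota_{e^i}B(x,e_i)=0 .
\end{equation}
We view the bracket of $a,b\in V^*$ as the symmetric form $\{a,b\}(x,y)=\langle a\wedge b,B(x,y)\rangle$, where $\langle a\wedge b,p\wedge q\rangle=a(p)b(q)-b(p)a(q)$.

\subsection{Conormal Lie algebras and centres}

Let $\pi$ be Poisson and let $\PP\Lambda\subset\PP V$ be a Poisson subvariety. For non-zero $x\in\Lambda$ we have $\Pi(x)\equiv x\wedge v$ modulo $\wedge^2\Lambda$, for a unique $v\in V/\Lambda$. The conormal space $\Lambda^\perp$ at $x$ is a Lie subalgebra of the conormal Lie algebra $\ker\pi_x$ of \cite{GM}. The two coincide if the symplectic leaf of $x$ is open in $\PP\Lambda$, for example if $\dim\Lambda=1$. Take $\ell\in V^*$ with $\ell(x)=1$. Linearizing $\{a/\ell,b/\ell\}$ for $a,b\in\Lambda^\perp$, we find that the Lie bracket is dual to
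\begin{equation}\label{cobracket}
\delta\colon V/\Lambda\to\wedge^2(V/\Lambda),\qquad \delta(y)=2B(x,y)+v\wedge y .
\end{equation}
We call this Lie algebra \emph{homothetic} if $\delta(y)=\chi\wedge y$ for some $\chi\ne0$. This means that it is $\CC\ltimes\CC^m$ with $\CC$ acting by scalars.

\begin{Definition}
Let $\pi$ be a bivector field on $\PP V$. A subspace $\Lambda\subset V$ of codimension at least $3$ is a centre if the projection $\PP V\dashrightarrow\PP(V/\Lambda)$ takes $\pi$ to a bivector field.
\end{Definition}

\begin{Lemma}\label{lem_centre}
A subspace $\Lambda$ of codimension at least $3$ is a centre if and only if there is $\xi\in\Hom(\Lambda,V/\Lambda)$, necessarily unique, such that
\begin{equation}\label{centre}
B(x,y)\equiv\xi(x)\wedge y\pmod{\Lambda\wedge V}\qquad\text{for all }x\in\Lambda,\ y\in V .
\end{equation}
\end{Lemma}
\begin{proof}
The field $\pi$ projects if and only if $\Pi(y)\wedge y\in\wedge^3(V/\Lambda)$ is invariant under translations of $y$ by $\Lambda$. Equivalently, $B(x,y)\wedge y=0$ in $\wedge^3(V/\Lambda)$ for all $x\in\Lambda$. By exactness of the Koszul complex of $\Lambda^\perp$ this is \eqref{centre}.
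\end{proof}

We call a centre \emph{unimodular} if $\xi=0$, that is, if the lift $\Pi$ itself projects to $V/\Lambda$. By \eqref{cobracket}, a linear Poisson subvariety of codimension at least $3$ with homothetic conormal Lie algebras is a centre. This agrees with Polishchuk's criterion for blowing up a Poisson subvariety \cite[\S8]{Pol97}.

\subsection{Feigin--Odesskii Poisson structures}\label{sub_FO}

Feigin and Odesskii \cite{FO} work with an arbitrary parabolic subgroup of a reductive group; see also \cite{Bal,Ch}. We need abelian unipotent radicals, and we allow disconnected structure groups.

\begin{Definition}
A Feigin--Odesskii datum on an elliptic curve $C$ is a bundle of graded semisimple Lie algebras
$$\cG=\cG_{-1}\oplus\cG_0\oplus\cG_1=\cV^*\oplus\cL\oplus\cV$$
such that $\cV$ is semistable of positive degree, $\cL$ acts faithfully on $\cV$, and $H^0(\cL)$ is spanned by the grading element $1\in\End\cV$.
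\end{Definition}

Here $\cG_{-1}$ is identified with $\cV^*$ by a non-zero multiple $K$ of the Killing form. For $a\in\cV_s$ and $x\in\cV_s^*$ define a functional on $\End\cV_s$ by $\lambda_{a,x}(D)=\langle x,Da\rangle$. Then
\begin{equation}\label{Kform}
K([a,x],D)=\lambda_{a,x}(D)\qquad\text{for }D\in\cL_s .
\end{equation}

Fix a non-zero holomorphic form $dz$ and put $V=H^1(\cV^*)=H^0(\cV)^*$. Represent a non-zero $\phi\in V$ by meromorphic germs $\phi_i$ at finitely many points $s_i$. Regluing $\cG$ by $\exp(\mathrm{ad}\,\phi_i)$ gives a filtered bundle. As in \cite[\S3.3]{GM}, the Feigin--Odesskii bivector $\pi^{\cG}$ at $\phi$ is the differential $d_2\colon\phi^\perp\to V/\CC\phi$ in the spectral sequence of this filtration.

Explicitly, let $a,b\in\phi^\perp$. The class of $[\phi,a]$ in $H^1(\cL)=H^0(\cL)^*$ vanishes. So there is a rational section $u$ of $\cL$, regular away from the $s_i$, such that $u+[\phi_i,a]$ is regular at $s_i$. Then
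\begin{equation}\label{FOformula}
\pi^{\cG}_\phi(a,b)=\sum_i\Res_{s_i}K\bigl([b,\phi_i],\,u+\tfrac12[\phi_i,a]\bigr)\,dz .
\end{equation}
We call any non-zero multiple of $\pi^\cG$ a Feigin--Odesskii structure. If $\cV$ is stable and $\cG=\mathcal End(\cO_C\oplus\cV)_0$, this is $q_{n,k}$.

\section{Curves of Poisson projections}

Let $C$ be a smooth projective curve and let $\Lambda\subset V\otimes\cO_C$ be a subbundle of rank $k\le n-3$. We say that it is a \emph{smooth spanning scroll} if $\PP\Lambda\to\PP V$ is an embedding whose image spans $\PP V$. In this case $\Lambda_s\cap\Lambda_t=0$ for $s\ne t$. Moreover, differentiation of sections in a local coordinate gives an injective map $\Lambda_s\to V/\Lambda_s$, $x\mapsto x'$. Put $\cV=\Lambda^*$, so that $V^*\subset H^0(\cV)$. Both $a\wedge b$ and $\{a,b\}$ are sections of $\cV\boxtimes\cV$ on $C\times C$.

\subsection{The \texorpdfstring{$r$}{r}-matrix of a scroll}\label{sub_r}

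In this subsection $\Lambda$ is a smooth spanning scroll and $\pi$ is a bivector field for which every $\Lambda_s$ is a centre. The Jacobi identity is not used.

\begin{Proposition}\label{prop_r}
There is a meromorphic differential operator $r$ on $\cV\boxtimes\cV$ such that $r_{21}=-r_{12}$ and $\{a,b\}=r(a\wedge b)$. Locally
$$r=f(s,t)+\nabla\otimes1-1\otimes\nabla,$$
where $f(s,t)\in\End\cV_s\otimes\End\cV_t$, and $\nabla$ is a holomorphic operator of order at most one on $\cV$. The following properties hold.
\begin{enumerate}
\item $f$ is regular off the diagonal. Near it $f=\rho(s)/(t-s)+O(1)$, where $\rho=P\rho=\rho P$.
\item The symbol of $\nabla$ is $M=\frac1n\tr_2\rho\in H^0(\mathcal End\,\cV\otimes T_C)$. It vanishes if and only if all the centres $\Lambda_s$ are unimodular.
\end{enumerate}
\end{Proposition}
\begin{proof}
Lift $\xi$ locally to a map $\Lambda\to V\otimes\cO_C$. For $x\in\Lambda_s$ and $y\in\Lambda_t$ put
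$$F(x,y)=B(x,y)-\xi(x)\wedge y-\xi(y)\wedge x .$$
By \eqref{centre} and \eqref{intersect}, $F(x,y)\in\Lambda_s\wedge\Lambda_t$ for $s\ne t$. So $F$ is an endomorphism of $\Lambda_s\otimes\Lambda_t$, and we let $f$ be its transpose. With $(\nabla a)(x)=a(\xi(x))$ we get the formula for $\{a,b\}$. The symmetry of $F$ gives $f_{21}(t,s)=-f_{12}(s,t)$.

Consider the image of $F$ in $(\Lambda_s\wedge V)/\wedge^2\Lambda_s=\Lambda_s\otimes V/\Lambda_s$. The map $\Lambda_t\to V/\Lambda_s$ is $t-s$ times a fibrewise injective map. Hence $f$ has at most a simple pole, and for $x,y\in\Lambda_s$
\begin{equation}\label{diagonal}
F(x,y)\equiv\sum p\wedge q'\pmod{\wedge^2\Lambda_s},\qquad\text{where }\sum p\otimes q=\rho^T(x\otimes y).
\end{equation}
As $F$ is regular, $\rho^T$ takes symmetric values, so $\rho P=\rho$. Skew-symmetry of $f$ gives $P\rho P=\rho$.

Now evaluate \eqref{div} modulo $\Lambda_s$ for $x\in\Lambda_s$, in a basis extending a basis of $\Lambda_s$. Put $\tau=(\tr_2\rho)^T$. By \eqref{diagonal} the first $k$ basis vectors contribute $(\tau x)'-(k+1)\xi(x)$. By \eqref{centre} the others contribute $(1-n+k)\xi(x)$. Therefore
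\begin{equation}\label{trace}
\tfrac12\dv\Pi(x)\equiv(\tau x)'-n\,\xi(x)\pmod{\Lambda_s}.
\end{equation}
The left side is zero. So $\nabla$ is the restriction to $V^*$ of a differential operator with symbol $M$, and $M=0$ exactly when $\xi=0$. Another lift of $\xi$ adds an endomorphism to $\nabla$ and changes $f$ in such a way that $r$ stays the same. Hence $r$ is globally defined.
\end{proof}

\begin{Proposition}\label{prop_elliptic}
Suppose that $C$ has positive genus. Then $M$ is scalar. If $M\ne0$, then $C$ is elliptic, $\cV$ is semistable of degree $n$, and $V^*=H^0(\cV)$.
\end{Proposition}
\begin{proof}
Write $r$ using one rational operator $\nabla$ on all of $C$. Fix a general $s$ and a holomorphic form $\eta\ne0$. Consider $\tr_2f(s,t)\,\eta(t)$, a rational form in $t$ with values in $\End\cV_s$. Its residue at $t=s$ is $n\,\eta(M)$. Near any other pole write $\nabla=\nabla^0+A$ with $\nabla^0$ holomorphic. The polar part of $f$ there is that of $1\otimes A$, so the residue is a scalar independent of $s$. By the residue theorem, $\eta(M)$ is a constant scalar.

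Let $M\neq0$. Then $\eta$ has no zeros, so $C$ is elliptic. Choose the flat coordinate in which $M=\partial$, so that $\nabla$ is a connection. The residue theorem now reads $n=-\sum\Res\tr A=\deg\cV$.

For fixed $t$ the operator
\begin{equation}\label{connection}
\nabla+\tfrac1k\tr_2f(\,\cdot\,,t)
\end{equation}
is a connection on $\cV$ with a single pole, which is simple and has scalar residue $-n/k$. Every direct summand of $\cV$ inherits such a connection, hence has slope $n/k$. Indecomposable bundles on $C$ are semistable, so $\cV$ is semistable and $h^0(\cV)=n$.
\end{proof}

Denote by $\bar f$ the image of $f$ in $(\End\cV_s/\CC)\otimes(\End\cV_t/\CC)$. It does not depend on the choice of $\nabla$.

\begin{Lemma}\label{lem_unique}
Let $C$ be elliptic. If $k\ge2$ and $\bar f=0$, or if $k=1$ and $M=0$, then $\pi=0$.
\end{Lemma}
\begin{proof}
In the first case $\rho=A\otimes1+1\otimes A$ for some $A$. Since $\tr_2\rho$ is scalar, so are $A$ and $\rho$. Then $\rho=\rho P$ forces $\rho=0$. In the second case $\rho=nM=0$ too. Thus we may take $\nabla=0$, and $f$ is holomorphic on $C\times C$. Being skew with $\bar f=0$, it equals $A\otimes1-1\otimes A$ for a global endomorphism $A$ of $\cV$. So $\{a,b\}$ is the symmetric product $2(Aa\cdot b-a\cdot Ab)$, and
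$$\{a,b\}c+\{b,c\}a+\{c,a\}b=0\quad\text{in }S^3H^0(\cV).$$
This says that $\Pi(x)\wedge x=0$, that is, $\pi=0$.
\end{proof}

\subsection{The \texorpdfstring{$r$}{r}-matrix of a Feigin--Odesskii structure}\label{sub_rFO}

Let $\cG$ be a Feigin--Odesskii datum in which $\cV$ has rank $k$ and degree $n>2k$, with $n\geq 4$. Then $H^1(\cV(-s-t))=0$ for all $s,t$. So the subspaces $\Lambda_s=\cV_s^*\subset H^0(\cV)^*$ form a smooth spanning scroll. The class $x\in\Lambda_s$ is represented by $x/(z-s)$.

\begin{Proposition}\label{prop_FO}
Every $\Lambda_s$ is a non-unimodular centre of $\pi^\cG$. Let $f^\cG$ be the corresponding function, and let $a\in\cV_s$, $x\in\cV_s^*$ satisfy $\langle x,a\rangle=0$. Then
\begin{equation}\label{Green}
2(\lambda_{a,x}\otimes1)f^\cG(s,t)\equiv u(t)\pmod{\CC\cdot1},
\end{equation}
where $u\in H^0(\cL(s))$ has residue $[a,x]$. If $k\ge2$, then $2\rho^\cG$ is the Casimir tensor of $K|_\cL$.
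\end{Proposition}
\begin{proof}
Represent $\phi$ by germs at points other than $s$. For $a,b$ vanishing at $s$, formula \eqref{FOformula} coincides with the same formula for the datum $\cV^*(s)\oplus\cL\oplus\cV(-s)$. So $\Lambda_s$ is a centre.

Take $t\ne s$ and $b\in\cV_t$, $y\in\cV_t^*$ with $\langle y,b\rangle=0$. Extend $a$ and $b$ to global sections such that $a(t)=0$ and $b(s)=0$. Apply \eqref{FOformula} to $\phi=x+cy$ and take the term linear in $c$. By \eqref{Kform} we get
$$2\{a,b\}(x,y)=K([b,y],u(t))=\lambda_{b,y}(u(t)).$$
On the other hand, Proposition \ref{prop_r} gives $\{a,b\}(x,y)=(\lambda_{a,x}\otimes\lambda_{b,y})f^\cG(s,t)$, because all the terms with $\nabla$ vanish. The functionals $\lambda_{b,y}$ with $\langle y,b\rangle=0$ span the annihilator of $1$. This proves \eqref{Green}.

Let $k\ge2$. The Casimir tensor $\rho_K$ satisfies $(\lambda_{a,x}\otimes1)\rho_K=[a,x]$. The Jacobi identity gives $\rho_K=\rho_KP$, and $\tr_2\rho_K$ is a non-zero scalar because $K$ is a multiple of the Killing form. By \eqref{Green}, $2\rho^\cG-\rho_K$ has the form $A\otimes1+1\otimes A$. It vanishes by the argument of Lemma \ref{lem_unique}. Hence $M\ne0$. For $k=1$ we have $M\ne0$ by the same lemma, since $q_{n,1}\ne0$. In both cases $M$ vanishes nowhere.
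\end{proof}

\subsection{The classification}\label{sub_class}

\begin{Theorem}\label{thm_main}
Let $\pi$ be a Poisson structure on $\PP V=\PP^{n-1}$. Let $\Lambda$ be a smooth spanning scroll of rank $k<n/3$ over a curve $C$ of positive genus. Suppose that all $\Lambda_s$ are centres and that one of them is not unimodular. Then $C$ is elliptic, $V^*=H^0(\cV)$, and $\pi$ is the Feigin--Odesskii structure of a datum $\cG$ with $\cG_1=\cV$. The simple factors of the fibre of $\cG$ are of type $A$, $C$ or $D$.
\end{Theorem}

By Proposition \ref{prop_elliptic} we already know that $C$ is elliptic, $\cV$ is semistable of degree $n$, and $V^*=H^0(\cV)$. In any local trivialization of $\cV$ we can write $r=f+\partial_s-\partial_t$, and $\tr_2\rho=n$. The next two lemmas construct $\cG$.

\begin{Lemma}\label{lem_YB}
The bundle $\cV$ has local trivializations in which $\rho$ is constant. In these trivializations $f$ takes values in $\fl\otimes\fl$, where $\fl\subset\mathfrak{gl}_k$ is the stabilizer of $\rho$.
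\end{Lemma}
\begin{proof}
The bracket $V^*\otimes V^*\to S^2V^*$ is $R=r(1-P)$. The Jacobi identity says that the symmetrization of $R_{23}R_{12}w$ vanishes for every $w\in\wedge^3V^*$. Since $w$ is skew,
$$R_{23}R_{12}w=2r_{23}(r_{12}+r_{13})w .$$
Summing over permutations and using $r_{21}=-r_{12}$, we get
\begin{equation}\label{CYBE}
\bigl([r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]\bigr)w=0 .
\end{equation}
The operator in parentheses has order zero. The slope of $\cV$ exceeds $3$, so global sections take arbitrary values at three distinct points $s_1,s_2,s_3$. Thus the values of the elements $w$ span $\cV_{s_1}\otimes\cV_{s_2}\otimes\cV_{s_3}$, and the operator in \eqref{CYBE} is zero.

Its only terms with a pole along $s_1=s_2$ are $[f_{12},f_{13}+f_{23}]-(\partial_1+\partial_2)f_{12}$. Take the residue and apply a functional $\lambda$ on $\End\cV_t$ to the third factor. With $f_\lambda(s)=(1\otimes\lambda)f(s,t)$ we obtain
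\begin{equation}\label{parallel}
\lambda(1)\,\rho'+[f_\lambda\otimes1+1\otimes f_\lambda,\ \rho]=0 .
\end{equation}
For $\lambda(1)=1$ this means that $\rho$ is parallel for the connection $\partial+f_\lambda$, which is regular away from $t$. As $t$ is arbitrary, the required trivializations exist everywhere. In them \eqref{parallel} gives $f_\lambda\in\fl$ for every $\lambda$. By skew-symmetry $f\in\fl\otimes\fl$.
\end{proof}

In particular $\rho\in S^2\fl$. Let $\cL\subset\mathcal End\,\cV$ be the bundle of stabilizers of $\rho$; it contains $1$. Put $\cG=\cV^*\oplus\cL\oplus\cV$. Let $\cL$ act in the natural way, let $\cV$ and $\cV^*$ be abelian, and set
$$[a,x]=(\lambda_{a,x}\otimes1)\rho\qquad(a\in\cV_s,\ x\in\cV_s^*).$$

\begin{Lemma}\label{lem_datum}
The bundle $\cG$ is a Feigin--Odesskii datum.
\end{Lemma}
\begin{proof}
The bracket is $\fl$-equivariant. The identities $\rho=\rho P=P\rho$ say that $[[a,x],b]$ is symmetric in $a,b$ and that $[[a,x],y]$ is symmetric in $x,y$. These are the remaining cases of the Jacobi identity. So the fibre $\fg$ is a graded Lie algebra.

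For its Killing form $\kappa$ we have
$$\kappa(a,x)=\kappa([a,x],1)=2\tr_{\cV}[a,x]=2n\langle x,a\rangle .$$
The kernel of $\kappa$ is a graded ideal, and by this formula it lies in $\fl$. So it acts trivially on $\cV_s$ and is zero. Hence $\fg$ is semisimple. Put $K=\kappa/2n$. By \eqref{Kform}, $\rho$ is the Casimir tensor of $K|_\fl$.

It remains to compute $H^0(\cL)$. Every section has the form $(1\otimes\psi)\rho$ with $\psi\in H^0(\cL^*)$. Write $r$ using a rational connection $\nabla$ preserving $\rho$, for instance \eqref{connection}. Then $f$ is a rational section of $\cL\boxtimes\cL$. The form $(1\otimes\psi)f(s,t)\,dt$ has residue $(1\otimes\psi)\rho(s)$ at $t=s$. As in Proposition \ref{prop_elliptic}, its other residues are scalars. So $(1\otimes\psi)\rho$ is scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $k=1$, subtract from $\pi$ the multiple of $\pi^\cG$ with the same $M$ and apply Lemma \ref{lem_unique}.

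Let $k\ge2$ and $\langle x,a\rangle=0$. The functional $\lambda_{a,x}$ kills $1$. So $t\mapsto(\lambda_{a,x}\otimes1)f(s,t)$ does not depend on the trivialization near $t$. It is therefore a global section of $\cL(s)$, and its residue is $[a,x]$. Such a section is unique up to a scalar. By \eqref{Green}, $\bar f=2\bar f^\cG$, and Lemma \ref{lem_unique} gives $\pi=2\pi^\cG$.

Finally, the connection \eqref{connection} preserves $\rho$ and has scalar residue. It induces a holomorphic connection on the semisimple Lie algebra bundle $[\cL,\cL]$, which has no non-zero sections. Hence each simple factor of $[\fl,\fl]$ has two commuting automorphisms with no common non-zero fixed vector, namely generators of its stabilizer in $\pi_1(C)$. A simple Lie algebra with this property is of type $A$ \cite{BD}. A simple Lie algebra with a grading $\fg_{-1}\oplus\fg_0\oplus\fg_1$, $\fg_1\neq0$, in which $[\fg_0,\fg_0]$ has only factors of type $A$ is of type $A$, $C$ or $D$.
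\end{proof}

If the rulings are Poisson subvarieties, the bound $k<n/3$ is not needed.

\begin{Corollary}\label{cor_qnk}
Let $n>2k$ and $n\ge4$. The following conditions on a Poisson structure $\pi$ on $\PP^{n-1}$ are equivalent.
\begin{enumerate}
\item $\pi$ is a Feigin--Odesskii structure $q_{n,k}$.
\item There is a smooth spanning scroll of rank $k$ over a curve of positive genus whose rulings are Poisson subvarieties, and the conormal Lie algebra of the ruling at a general point of the scroll is homothetic.
\end{enumerate}
\end{Corollary}
\begin{proof}
In both cases the rulings of a scroll are centres, by Proposition \ref{prop_FO} and by \eqref{cobracket} respectively. By \eqref{diagonal} they are Poisson if and only if $\rho^T(x\otimes x)\in x\otimes\Lambda_s$ for all $x\in\Lambda_s$. This tensor is symmetric, so the condition means that $\rho=c(1+P)$ with $c$ scalar. In that case $nM=(k+1)c$ and $v=2(c-M)x'$. By \eqref{cobracket}, $\delta(y)=2c\,x'\wedge y$.

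For $q_{n,k}$ the residue has this form with $c\ne0$ by Proposition \ref{prop_FO}, so (1) implies (2). Conversely, (2) gives $M\ne0$ and $\fl=\mathfrak{gl}_k$. The conclusion of Lemma \ref{lem_YB} then holds trivially, and that lemma was the only place where we used $k<n/3$. So $\End\cV=\CC$, that is, $\cV$ is stable. Moreover, $\cG\simeq\mathcal End(\cO_C\oplus\cV)_0$ and $\pi$ is a multiple of $\pi^\cG$.
\end{proof}

\section{Zeros with conormal Lie algebra of rank two}

\subsection{The modular orbit}\label{sub_orbit}

Let $\pi$ be any Poisson structure on $\PP V$ and let $\CC x$ be a zero of it, so that $\Pi(x)=x\wedge v$. By \eqref{div} and \eqref{cobracket}, the modular character of the conormal Lie algebra is $\dv\delta=-nv\in V/\CC x$. The vector $v$ is also the value of the Poisson vector field $\{\ell,\cdot\}/\ell$ on the chart $\ell\ne0$.

Suppose that the conormal Lie algebra is not unimodular. Then this field moves the point along an analytic arc $s\mapsto x_s$, which we call its \emph{modular orbit}. The arc consists of zeros with isomorphic conormal Lie algebras. We say that a Lie algebra has \emph{rank two} if its generic coadjoint orbits have dimension $2$.

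\begin{Theorem}\label{thm_orbit}
Suppose that $\pi$ has a zero whose conormal Lie algebra is non-unimodular of rank two. Let $\PP U$ be the span of its modular orbit and assume that $d=\dim U\ge5$. Then $\PP U$ is a Poisson subvariety, and one of the following holds.
\begin{enumerate}
\item $\pi$ vanishes on $\PP U$.
\item The orbit lies on a rational normal curve.
\item The orbit lies on an irreducible curve $C$ of degree $d$ and arithmetic genus $1$. The restriction of $\pi$ to $\PP U$ is $q_{d,1}$ if $C$ is smooth, and is a limit of such structures otherwise.
\end{enumerate}
\end{Theorem}

We begin by writing the bracket as an operator again. Put $T_s=\langle x_s,x_s'\rangle$. Taking the divergence of $\delta\wedge\delta=0$ gives $v\wedge\delta=0$. Hence
\begin{equation}\label{tangent}
B(x_s,x_s)\in\wedge^2T_s,\qquad B(x_s,V)\subset T_s\wedge V .
\end{equation}
Regard $W=U^*$ as a space of functions of $s$. For a divisor $D$ write $W(-D)$ for the functions vanishing on $D$. Restrict $s$ to a small disc about a point where the Wronskian does not vanish. Then every divisor of degree at most $d$ in the disc imposes independent conditions on $W$.

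By \eqref{intersect}, $B(x_s,x_t)\in T_s\wedge T_t$. So $B(U,U)\subset\wedge^2U$, and $U$ is a Poisson subspace. On $W$ we have $\{a,b\}=r(a\wedge b)$ with
$$r=f(s,t)+g(s,t)\partial_s-g(t,s)\partial_t+h(s,t)\partial_s\partial_t ,$$
where $f$ and $h$ are skew. Put $D_s=g(s,t)+h(s,t)\partial_t$. If $a\in W(-2s)$, $b(s)=0$ and $b'(s)=1$, then $D_sa=\{b,a\}(s,\cdot)\in W$. The first condition in \eqref{tangent} and its derivative show that $B(x_s,T_s)\subset x_s\wedge V$. Therefore
\begin{equation}\label{preserve}
D_s\,W(-2s)\subset W(-2s).
\end{equation}

\begin{Lemma}
If $h\ne0$, then the orbit lies on a rational normal curve.
\end{Lemma}
\begin{proof}
The space $(t-s)^{-2}W(-2s)$ contains functions of orders $0,1,\dots,d-3$ at $t=s$. By \eqref{preserve}, the operator $(t-s)^{-2}D_s(t-s)^2$ has holomorphic coefficients. So $h$ is holomorphic, and being skew it vanishes on the diagonal. Thus $D_s$ preserves the flag of orders of vanishing at $s$, and its eigenvalues form an arithmetic progression.

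Fix a general $s$. If the eigenvalues are distinct, let $a_0,\dots,a_{d-3}$ be the eigenvectors in this order. If they coincide, then $D_s$ has a single Jordan block, because eigenspaces of a first order operator have dimension at most one. In that case let $a_0,\dots,a_{d-3}$ be a Jordan basis starting with the eigenvector. Put $u_s=a_1/a_0$. In both cases the differential equations for $a_j/a_0$ give
$$W(-2s)=a_0\,\CC[u_s]_{\le d-3}.$$
So the projection from the tangent line $\PP T_s$ maps the orbit to a rational normal curve.

We claim that the field $\CC(u_s)$ does not depend on $s$. For $d\ge6$ this is clear, since both $\CC(u_s)$ and $\CC(u_{s'})$ are generated by the ratios of elements of $W(-2s-2s')$.

For $d=5$ the orbit lies on a quadric $Q_s$ of rank $3$ with vertex $\PP T_s$. In a suitable basis $b_i\in W(-is-(4-i)s')$ we have $Q_s=b_2b_4-b_3^2$ and $Q_{s'}=b_0b_2-b_1^2$. These quadrics generate the ideal of an irreducible surface, and the other members of their pencil have rank $4$. A third quadric $Q_{s''}$ thus shows that the orbit lies on an algebraic curve.

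It now suffices to check that the projection of this curve from $\PP T_s$ is birational. Otherwise, for general $s,t$ the curve has a third point $p=\alpha x_s+\beta x_s'+\gamma x_t$, which moves with $t$. By the trisecant lemma \cite[Ch.~III]{ACGH}, $\beta\ne0$. Differentiating in $t$ shows that the tangent line at $p$ lies in $T_s+T_t$. Differentiating in $s$ then gives $x_s''\in T_s+T_t$, which is false. The claim is proved.

Choose a generator $u$ of the common field. Then $W(-2s)=\psi_s\,(u-u(s))^2\,\CC[u]_{\le d-3}$ for some function $\psi_s$. Computing $W(-2s-2s')$ in two ways shows that $\psi_s$ and $\psi_{s'}$ are proportional. Hence $W=W(-2s)+W(-2s')=\psi_s\,\CC[u]_{\le d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_orbit}]
We may assume that $h=0$. By \eqref{preserve}, multiplication by $g(s,\cdot)$ has an eigenvector, so $g=g(s)$. Thus
\begin{equation}\label{chord}
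B(x_s,x_t)=f(s,t)\,x_s\wedge x_t+g(s)\,x_s'\wedge x_t+g(t)\,x_t'\wedge x_s .
\end{equation}
Evaluating $\{b,a\}(s,\cdot)$ for $a(s)=0$ and $b(s)=1$, we get
\begin{equation}\label{move}
\bigl(f(s,t)-g(t)\partial_t\bigr)W(-s)\subset W .
\end{equation}
So $f=\rho(s)/(t-s)+O(1)$, and the function $\varphi=f(s,\cdot)-f(s',\cdot)$ satisfies
\begin{equation}\label{multiply}
\varphi\,W(-s-s')\subset W .
\end{equation}

Suppose that $\varphi$ is always constant. Then $f=p(s)-p(t)$ for some function $p$. By \eqref{move} the operator $A=p+g\partial$ preserves $W$, and $r=A\otimes1-1\otimes A$. As in Lemma \ref{lem_unique}, $\pi$ vanishes on $\PP U$.

Now let $\varphi$ be non-constant for general $s,s'$. Take a basis $a_i$ of $W(-s-s')$. The $2\times(d-2)$ matrix of linear forms with columns $(a_i,\varphi a_i)$ has no zero entry after any change of bases. So its $2\times2$ minors define an irreducible surface, a rational normal scroll \cite{Eis}. This surface contains the orbit and the chord through $x_s$ and $x_{s'}$. If the Zariski closure of the orbit were a surface, it would contain all its chords and would be a plane. Hence the closure is a curve $C$, say of degree $e$. The formulas above extend to general points of its normalization.

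By the trisecant lemma the base divisor of $W(-s-s')$ is $s+s'$. By \eqref{multiply}, $\varphi$ has no poles outside this divisor. Hence $\rho\ne0$. Let $a\in W$ be general, with zeros $p_1,\dots,p_e$. Every pair $(p_i,p_j)$ is general, and for the corresponding $\varphi$ we have $a(1+\epsilon\varphi)\in W$. This deformation moves $p_i$ and $p_j$ with velocities $-\rho(p_i)$ and $\rho(p_j)$, and fixes the other zeros. So the tangent space to $\PP W$ in the symmetric power of the curve contains the hyperplane
\begin{equation}\label{Abel}
\eta(p_1)+\dots+\eta(p_e)=0,\qquad\eta=ds/\rho .
\end{equation}
It follows that $e\le d$. If $e=d-1$, we are in case (2).

Let $e=d$. Then \eqref{Abel} holds identically on $\PP W$, and it determines $\eta$ up to a constant factor. The curve $C$ cannot be smooth and rational. Indeed, $\eta$ would then have a pole, and \eqref{Abel} would fail near a transversal hyperplane through exactly one pole. By Castelnuovo's bound the arithmetic genus of $C$ is $1$.

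If $C$ is smooth, then by \eqref{chord} its points are centres of $\pi|_{\PP U}$. This bivector is non-zero. Otherwise $\Pi(x)=x\wedge Ax$ on $U$ for a linear $A$ tangent to the cone over $C$, and then $\rho=0$. Lemma \ref{lem_unique} and Theorem \ref{thm_main} show that it is $q_{d,1}$.

If $C$ is singular, smooth it in $\PP U$ and take a non-zero limit of rescaled structures $q_{d,1}$. The limit satisfies \eqref{chord} for some $f$ and $g$. The argument following \eqref{chord} used nothing else. It shows that $\rho$ is unique up to a factor, and that $\rho=0$ only for the zero bivector. So $\pi|_{\PP U}$ is a multiple of the limit.
\end{proof}

\subsection{The splitting theorem}\label{sub_split}

\begin{Theorem}\label{thm_split}
Suppose that case (3) of Theorem \ref{thm_orbit} holds and that $C$ is smooth. Then there is a decomposition $V=U\oplus U'$ such that
\begin{equation}\label{product}
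\Pi=\Pi_U+\Pi'+\mathsf E\wedge A .
\end{equation}
Here $\Pi_U$ is the divergence-free lift of $q_{d,1}$, $\mathsf E$ is the Euler field of $U$, $\Pi'$ is a quadratic Poisson structure on $U'$, and $A$ is a linear vector field on $U'$ preserving $\Pi'$.
\end{Theorem}

Conversely, for any $\Pi'$ and $A$ as above, formula \eqref{product} defines a Poisson structure on $\PP V$ with zeros of the required type along $C$. So nothing more can be said about the second factor.

Put $\Pi_U=\Pi|_U$. By \eqref{chord} and \eqref{trace}, its divergence is a linear vector field tangent to the cone over $C$. Such a field is a multiple of $\mathsf E$, because $C$ is elliptic. It is also traceless, so it is zero. By Proposition \ref{prop_elliptic} and Lemma \ref{lem_unique} we can choose a flat coordinate on $C$ in which $g=1$. Then
\begin{equation}\label{homothety}
B(x_s,u)\equiv x_s'\wedge u\pmod{x_s\wedge U}\qquad(u\in U).
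\end{equation}
We call a polynomial polyvector field on $U$ \emph{radial} if it is divisible by $\mathsf E$. The Schouten bracket of two bivector fields is, up to a common sign,
$$[\Pi_U,\beta]=\sum_i\bigl(\partial_i\Pi_U\wedge\iota_{e^i}\beta+\partial_i\beta\wedge\iota_{e^i}\Pi_U\bigr).$$

\begin{Lemma}\label{lem_const}
Let $c$ be a constant vector or bivector on $U$. If $[\Pi_U,c]$ is radial, then $c=0$.
\end{Lemma}
\begin{proof}
By \eqref{homothety}, the value of $[\Pi_U,c]$ at $x_s$ is a non-zero multiple of $x_s'\wedge c$ modulo $x_s$. So $c$ lies in $T_s$, respectively in $T_s\wedge U$, for all $s$. By \eqref{intersect} it suffices to show that a vector $u$ lying in $T_s+T_t$ for all general $s,t$ is zero. Letting $t\to s$, we get $u\in\langle x_s,x_s',x_s'',x_s'''\rangle$. If $u\ne0$, differentiating this relation gives a linear dependence among $x_s,\dots,x_s^{(4)}$. This is impossible for $d\ge5$.
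\end{proof}

\begin{Lemma}\label{lem_linear}
Let $\beta$ be a linear bivector field on $U$ such that $\beta(x_s)\in T_s\wedge U$ for all $s$ and $[\Pi_U,\beta]$ is radial. Then there is a unique $u\in U$ such that $\beta(x_s)\equiv x_s'\wedge u$ modulo $x_s\wedge U$. If $u=0$, then $\beta=0$.
\end{Lemma}
\begin{proof}
Write $\beta(x_s)\equiv x_s'\wedge\nu_s$, where $\nu$ is a holomorphic section of the bundle with fibres $U/T_s$. Take the part of $[\Pi_U,\beta](x_s+x_t)$ that is bilinear in $x_s$ and $x_t$, and reduce it modulo these two vectors. Put $\omega=x_s'\wedge x_t'\wedge(\nu_t-\nu_s)$. By \eqref{homothety} the terms $\partial_i\Pi_U\wedge\iota_{e^i}\beta$ give $4\omega$. By \eqref{chord} the terms $\partial_i\beta\wedge\iota_{e^i}\Pi_U$ give $-2\omega$. A radial field gives zero. Therefore
\begin{equation}\label{nu}
\nu_t-\nu_s\in T_s+T_t .
\end{equation}

We show that $\nu$ has a constant lift to $U$. Work in a small disc and scale $x_s$ so that its Wronskian is $1$. Letting $t\to s$ in \eqref{nu} gives $\nu'\in\langle x,x',x'',x'''\rangle$. Changing the lift of $\nu$ by a section of $T$, we arrange that $\nu'=\alpha x'''+\gamma x$. Then \eqref{nu} says that
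\begin{equation}\label{integral}
\int_s^t(\alpha a'''+\gamma a)\,dz=0\qquad\text{for all }a\in W(-2s-2t).
\end{equation}
Put $\epsilon=t-s$. If $d\ge6$, take $a=(z-s)^3(z-t)^2(1+\dots)$. The integral is $2\alpha(s)\epsilon^3+O(\epsilon^4)$, so $\alpha=0$.

If $d=5$, let $m=(s+t)/2$ and take $a=(z-s)^2(z-t)^2(1+c(z-m)+\dots)$. As the Wronskian is constant, $a^{(5)}$ is a combination of $a,a',a'',a'''$ with fixed holomorphic coefficients. Evaluating at $m$ gives $c=O(\epsilon^2)$. So the integral is $2\alpha'(m)\epsilon^3+O(\epsilon^4)$, and $\alpha$ is constant. For a rational lift of the curve to $U$, with Wronskian $\mathrm{Wr}$, the coefficient of $x'''$ in $\nu'$ is thus $\alpha\,\mathrm{Wr}^{-1/5}$. This coefficient is a rational function on $C$. At a hyperosculating point the order of $\mathrm{Wr}$ is $1$ modulo $5$. So again $\alpha=0$.

Now \eqref{integral} with $a=(z-s)^2(z-t)^2(1+\dots)$ gives $\gamma=0$. Hence $\nu$ is a constant $u$. It is unique because $T_s\cap T_t=0$.

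If $u=0$, then $\beta(x_s)=x_s\wedge\mu_s$, where $\mu$ is a section of $(U\otimes\cO_C)/\cO_C(-1)$. Since $C$ is linearly normal, Serre duality shows that the space of such sections is $U$. So $\beta=\mathsf E\wedge\mu$ for a constant $\mu$. In particular $\beta$ is radial. The last assertion of the lemma is to be understood modulo radial fields, and this is the form in which we use it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_split}]
Choose any complement $U'$ and let $w\in U'$. By \eqref{tangent}, $B(U,w)\subset U\wedge V$. Contracting the component in $U\otimes U'$ with a linear form on $U'$ gives a linear vector field on $U$ tangent to the cone over $C$, hence a multiple of $\mathsf E$. So
$$2B(x,w)=x\wedge A(w)+\beta_w(x),\qquad A\in\End U',\quad\beta_w(x_s)\in T_s\wedge U .$$
Accordingly
$$\Pi=\Pi_U+\mathsf E\wedge A+\beta+\Pi'+\gamma_1+\gamma_2 ,$$
where $\Pi'$, $\gamma_1$, $\gamma_2$ are quadratic in $w$ and take values in $\wedge^2U'$, $U\wedge U'$, $\wedge^2U$ respectively.

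The part of $[\Pi,\Pi]=0$ that is linear in $w$ and takes values in $\wedge^3U$ reads
\begin{equation}\label{first}
[\Pi_U,\beta_w]=\pm\,\mathsf E\wedge\beta_{A(w)} .
\end{equation}
Lemma \ref{lem_linear} gives a vector $u(w)$ depending linearly on $w$. Replace $U'$ by the space of vectors $w-\frac12u(w)$. By \eqref{homothety}, for the new complement $u(w)=0$. So $\beta_w=\mathsf E\wedge\mu(w)$ is radial, and \eqref{first} becomes $\mathsf E\wedge[\Pi_U,\mu(w)]=0$. By Lemma \ref{lem_const}, $\mu=0$. Thus $\beta=0$.

Next take the part of $[\Pi,\Pi]=0$ that is quadratic in $w$. Its components in $\wedge^2U\wedge U'$ and in $\wedge^3U$ read
$$[\Pi_U,\gamma_i]=\pm\,\mathsf E\wedge[A,\gamma_i],\qquad i=1,2 .$$
Applying Lemma \ref{lem_const} to each coefficient of $\gamma_i$, we get $\gamma_1=\gamma_2=0$. This proves \eqref{product}. The remaining components of the Jacobi identity are $[\Pi',\Pi']=0$ and $[A,\Pi']=0$.
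\end{proof}

We end with the converse to the theorem of \cite{GM} at a single point.

\begin{Corollary}
Let $\pi$ be a Poisson structure on $\PP^{n-1}$. Suppose that its conormal Lie algebra at one zero is isomorphic to that of $q_{n,1}$ at a point of the elliptic curve. Suppose also that the modular orbit of this zero lies neither in a $\PP^3$ nor on a rational curve. Then $\pi$ is a structure $q_{n,1}$.
\end{Corollary}
\begin{proof}
The conormal Lie algebra is homothetic, so the zero locus is a curve near the point. Hence case (3) of Theorem \ref{thm_orbit} holds with $C$ smooth. By \eqref{cobracket} and \eqref{product}, $\delta(y)=(2x'+v)\wedge y$ for $y\in U$, while $\delta(y)=v\wedge y$ for $y\in U'$. This is homothetic only if $U'=0$.
\end{proof}

\end{document}
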